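\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Sing}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Backward limits without the Type I condition]
{Backward limits of ancient solutions of the Ricci flow without the Type I condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\kappa$-solution of the Ricci flow has a non-flat gradient Ricci soliton, shrinking or Ricci-flat, as a backward limit. No Type I bound, curvature sign or entropy bound is assumed. The limit is smooth and complete, except that in dimension $5$ and higher it may be a non-flat Ricci-flat cone. If $|\Rm|\le\Lambda(|\Ric|+1/|t|)$, then every blow-down is a smooth non-flat gradient shrinking soliton, and the entropy is bounded below with the optimal dependence on $\kappa$. This contains the asymptotic soliton theorems of Perelman and of Cao and Zhang, and applies to all $\kappa$-solutions with nonnegative sectional curvature.
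\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an ancient solution $(M^n,g(t))$, $t\in(-\infty,0]$, of the Ricci flow
\begin{equation}
\partial_t g=-2\Ric .
\end{equation}
All solutions in this paper are connected and complete, with bounded curvature on compact time intervals. Their scalar curvature $R$ is nonnegative \cite{Chen}. For $z=(x,t)$ we define the \emph{curvature radius}
\[
\rho(z)=\sup\{r>0 \ :\ |\Rm|\le r^{-2}\text{ on }B(x,r,t)\times[t-r^2,t]\}.
\]
On a non-flat solution, $\rho$ is finite and continuous. By the work of G. Perelman \cite{Per}, singularity models belong to the following class.

\begin{definition}
A non-flat ancient solution is a $\kappa$-solution if $|B(x,r,t)|_t\ge\kappa r^n$ whenever $r\le\rho(x,t)$. It is of Type I if $|t||\Rm|$ is bounded.
\end{definition}

No sign condition on the curvature is included. Perelman proved that a $\kappa$-solution with nonnegative curvature operator has a non-flat gradient shrinking soliton as a backward limit. X. Cao and Q. S. Zhang \cite{CZ} proved the same for Type I $\kappa$-solutions (see also \cite{Naber,EMT}), and asked what happens in the Type II case. Y. Zhang \cite{Zh} showed that Perelman's solutions have bounded entropy. Z. Ma and Y. Zhang \cite{MZ}, and P.-Y. Chan, Ma and Zhang \cite{CMZ}, treated solutions which satisfy $|\Rm|\le CR$ together with Hamilton's trace Harnack inequality, or with estimates derived from it.

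The most general result so far is due to R. Bamler \cite{Bam3}: if the Nash entropy is bounded, then every blow-down is a shrinking soliton with singularities of codimension $4$. This leaves two difficulties. A $\kappa$-solution need not have bounded entropy, as a Ricci-flat $K3$ surface shows. And the blow-down may be singular and carry no curvature: for the Eguchi--Hanson metric it is $\R^4/\mathbb Z_2$. To state our results we use Bamler's notion of convergence, recalled in the Appendix. The Nash entropy based at $z$ is denoted by $\N_z(\tau)$.

\begin{definition}
Let $z_i=(x_i,t_i)$ be points in ancient solutions $(M_i,g_i)$, and let $r_i>0$ be such that $\N_{z_i}(r_i^2)$ is bounded below. A \emph{limit} is a subsequential $\mathbb F$-limit of the flows $r_i^{-2}g_i(t_i+r_i^2s)$, $s\le0$, based at $(x_i,0)$. We call it \emph{static} if $r_i^2R(z_i)\to0$, \emph{smooth} if it has no singular points, and \emph{flat} if $\Rm\equiv0$ on its regular part. For a single solution, it is a \emph{backward limit} if $t_i-r_i^2\to-\infty$, and a \emph{blow-down} if $z_i$ is fixed and $r_i\to\infty$.
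\end{definition}

For the smooth limits obtained below, the convergence is the usual pointed $C^\infty_{loc}$ convergence about suitable points at time $s=-1$.

In this paper we remove the Type I condition from the theorem of Cao and Zhang. Our main result, Theorem \ref{main}, says that \emph{every $\kappa$-solution has a non-flat backward limit which is a smooth complete gradient shrinking soliton, a smooth complete Ricci-flat manifold, or a Ricci-flat cone. The last case can occur only if $n\ge5$.} The two examples above show that Ricci-flat limits must be allowed, and that the scales $r_i$ cannot be prescribed. We have not been able to decide whether the cone is needed when $n\ge5$.

We also find a common extension of the two classical theorems. Suppose that
\begin{equation}\label{pinch}
|\Rm|\le\Lambda\Big(|\Ric|+\frac1{|t|}\Big)\qquad\text{for }t<0 .
\end{equation}
For $n\ge4$ this is a condition on the Weyl tensor alone. It holds for Type I solutions, and more generally under the one-sided bound $\sec\ge-D/|t|$. It also holds if $|\Rm|\le CR$. Theorem \ref{thmpinch} says that \emph{every blow-down of a $\kappa$-solution satisfying \eqref{pinch} is a smooth non-flat gradient shrinking soliton, and the entropy is at least $\log\kappa-C(n,\Lambda)$.} No Harnack inequality is assumed.

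The proofs rest on Bamler's structure theory \cite{Bam1,Bam2,Bam3}. The new ingredient is an analysis of flows which converge to a flat orbifold. We divide the curvature tensor by a small quantity and obtain a solution of the heat equation on the regular part. The second Bianchi identity then prevents this solution from having a source on the singular set. The other devices we use are standard: Perelman's point picking, the support theorem for closed currents \cite[4.1.20]{Fed}, and exponential moment bounds in the style of Khas'minskii \cite{Kh}.

The paper is organized as follows. In Section 2 we describe flat static limits, and we bound the curvature radius from below when the scalar curvature controls the full curvature. In Section 3 we show that such control is automatic if the curvature and entropy are bounded and all static limits are flat. In Section 4 we prove the two theorems on backward limits. Section 5 states the results which we quote.

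Our notation is as follows. We write $\Box=\partial_t-\Delta$. The fundamental solution of the conjugate heat equation based at $z=(x,t)$ is $K(z;\cdot,s)$, and $d\nu_{z;s}=K(z;\cdot,s)\,d\mu_{g(s)}$. The symbol $\iint w\,d\nu_z$ stands for $\int_{-\infty}^t\int_M w\,d\nu_{z;s}\,ds$. We often use the formula
\begin{equation}\label{duhamel}
w(z)=\int_M w\,d\nu_{z;s}+\int_s^t\!\!\int_M\Box w\,d\nu_{z;s'}\,ds',
\end{equation}
and the corresponding inequality for weak subsolutions, for functions which are bounded on $M\times[s,t]$. Recall that $\Box R=2|\Ric|^2$ and $\Box|\Rm|\le c_n|\Rm|^2$. Constants $c$ and $C$ may change from line to line.

We mention some related work. In dimension $4$, Ricci-flat bubbles at orbifold points were studied in \cite{BZ,Sim} under a scalar curvature bound, and in \cite{BCDMZ} for steady solitons. Recently, Y. Deng, G. Wang and Y. Zhang \cite{DWZ} studied blow-downs of ancient solutions with bounded entropy and nonnegative Ricci curvature. The relation between noncollapsing and entropy for special classes of steady solitons is studied in \cite{DW,DZ}.

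\section{Curvature radius bounds with a pinching assumption}

Throughout the paper we set
\[
Q=R+\frac1{|t|},\qquad\text{so that}\qquad \Box Q=2|\Ric|^2+\frac1{t^2}.
\]
The main theorem of this section is the following.

\begin{theorem}\label{radius}
Let $(M^n,g(t))$ be a $\kappa$-solution with $|\Rm|\le\Lambda Q$ for $t<0$. Then there is $\delta=\delta(n,\kappa,\Lambda)>0$ such that $\rho^2Q\ge\delta$ on $M\times(-\infty,0)$.
\end{theorem}

We need two lemmas on limits. By Theorem \ref{A1}(c), on a $\kappa$-solution we have
\begin{equation}\label{entrho}
\N_z(r^2)\ge\log\kappa-C(n)\qquad\text{for }r\le\rho(z).
\end{equation}
So limits at the scales $r_i=\rho(z_i)$ always exist.

\begin{lemma}\label{notflat}
A limit of $\kappa$-solutions, with fixed $\kappa$, at the scales $r_i=\rho(z_i)$ cannot be a smooth complete flat flow.
\end{lemma}

\proof
Such a limit is noncollapsed on all scales, so it has Euclidean volume growth and is $\R^n$. By Theorems \ref{A1}(b) and \ref{A2}(b), its entropy vanishes at every point, including the base point. Hence $\N_{z_i}(Ar_i^2)\to0$ for every $A$. Theorem \ref{A1}(d) gives $\rho(z_i)/r_i\to\infty$, a contradiction.
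\qed

\begin{lemma}\label{orbifold}
Let $X=\Reg_X\cup\Sing_X$ be the time slice of a flat static limit. Then $X=\R^n/\Gamma$ for a discrete group $\Gamma$ of isometries. The preimage $\Sigma$ of $\Sing_X$ is the set of points with nontrivial stabilizer, and is a locally finite union of affine subspaces of codimension at least $4$. If the approximating flows satisfy $\N\ge-Y$ at all points and scales, then $|\Gamma|\le C(n)e^Y$.
\end{lemma}

\proof
{\bf Step 1.} We show that almost every $2$-plane avoids the singular set. For an orthonormal frame $e$ of $\Reg_X$ and $v\in\R^2\subset\R^n$, let $e\cdot v$ be the parallel transport of $e$ for time one along the geodesic with initial velocity $\sum v^je_j$, if this geodesic stays in $\Reg_X$. For fixed $v$, the map $e\mapsto e\cdot v$ is injective and preserves the Liouville measure.

Fix a compact set $A$ of frames and $L>0$. Let $E$ be the set of $e\in A$ for which $e\cdot v$ is undefined for some $|v|\le L$. For $e\in E$, take the largest open disc about $0$ on which $e\cdot v$ is defined. Its radius is at least $c(A)>0$. Since $\Reg_X$ is flat, the foot point of $e\cdot v$ is a $1$-Lipschitz function of $v$ on this disc, and it comes arbitrarily close to $\Sing_X$. So for small $s$ it lies within distance $s$ of $\Sing_X$ for a set of $v$ of area at least $cs^2$. Fubini's theorem and \eqref{tube} give $cs^2|E|\le Cs^{7/2}$. Hence $|E|=0$.

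{\bf Step 2.} Let $N$ be the universal cover of $\Reg_X$, with developing map $D:N\to\R^n$. By Step 1 there is $q\in N$ such that $\exp_q$ is defined on almost every $2$-plane in $T_qN$. We may assume $D(q)=0$ and identify $T_qN$ with $\R^n$, so that $D\circ\exp_q=\mathrm{id}$. For almost every pair $(v,w)$, the segment from $v$ to $w$ lies in the domain of $\exp_q$. Hence $\exp_q$ is $1$-Lipschitz. Since $D$ is also $1$-Lipschitz, $\exp_q$ extends to an isometric embedding $\iota$ of $\R^n$ into the completion of $N$.

The image of $\iota$ is closed. Its intersection with $N$ is open in $N$, because $D$ is a local isometry and $D\circ\iota=\mathrm{id}$. So $\iota$ is onto, and $N=\R^n\setminus\Sigma$ for a closed null set $\Sigma$. The deck group $\Gamma$ acts on $\R^n$ by isometries. It is discrete because it acts properly on $N$. Taking completions, we get $X=\R^n/\Gamma$, and $\Sigma$ is the preimage of $\Sing_X$. The estimate \eqref{tube} lifts locally to $\R^n$, so $\Sigma$ has Minkowski codimension greater than $3$. In particular it is polar.

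{\bf Step 3.} As $\Sigma$ is polar, the minimal heat kernel of $\Reg_X$ is that of the orbifold $\R^n/\Gamma$, and it has mass one. The heat kernel of the limit dominates it and also has mass one, so the two agree. By continuity, $\N_p(\tau)$ is the entropy of the orbifold heat kernel for every $p\in X$. If $p$ has trivial stabilizer, this tends to $0$ as $\tau\to0$, so $p$ is regular by Theorem \ref{A2}(b). Conversely, $\Gamma$ acts freely on $N$. So $\Sigma$ is the union of the fixed subspaces of the nontrivial elements of $\Gamma$, and by Step 2 these have codimension at least $4$.

Finally, under the entropy bound, Theorem \ref{A1}(a) applied on the diagonal gives
\[
\sum_{\gamma\in\Gamma}e^{-|\gamma p-p|^2/4\tau}\le C(n)e^Y\qquad(p\notin\Sigma).
\]
Let $\tau\to\infty$.
\qed

\medskip
\noindent\emph{Proof of Theorem \ref{radius}.} It is enough to find $\delta$ with the following property.

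\smallskip
\noindent$(*)$ \emph{If $z=(x,t)$ and $\rho^2Q(z)\le\delta$, then there is a point $z'$ at time $t-\rho(z)^2$ with $\rho(z')\le\rho(z)/2$ and $\rho^2Q(z')\le\delta$.}
\smallskip

Indeed, if $\rho^2Q(z)\le\delta$ at some point, then iterating $(*)$ gives points in $M\times[t-2\rho(z)^2,t]$ along which $\rho\to0$. This is impossible, since the curvature is bounded there.

Suppose that $(*)$ fails for $\delta=1/i$ at a point $z_i$ of a solution $(M_i,g_i)$ which satisfies the hypotheses. Rescale and shift time so that $z_i=(x_i,0)$ and $\rho(z_i)=1$. Then $Q$ becomes $Q_i=R+(b_i+|t|)^{-1}$ for some $b_i>0$, and $\delta_i:=Q_i(z_i)\le1/i$. In particular $b_i\ge1/\delta_i\to\infty$. A subsequence converges to a static limit $X$.

{\bf Step 1.} We linearize. Since $\Box Q_i\ge0$, formula \eqref{duhamel} gives
\[
\int|\Rm|\,d\nu_{z_i;t}\le\Lambda\int Q_i\,d\nu_{z_i;t}\le\Lambda\delta_i\qquad(t<0).
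\]
The limiting heat kernel is positive on $\Reg_X\times(-\infty,0)$. So the tensors $T_i=\Rm_{g_i}/\delta_i$ are bounded in $L^1_{loc}$ there, and $X$ is flat. By Lemmas \ref{notflat} and \ref{orbifold}, $X=\R^n/\Gamma$ and $\Sigma\ne\emptyset$.

The tensor $T_i$ solves the linear system $\Box T_i=\Rm_{g_i}*T_i$, and $\Rm_{g_i}\to0$ smoothly on compact sets. By interior estimates, a subsequence converges smoothly to a tensor $T$. We lift it to $(\R^n\setminus\Sigma)\times(-\infty,0)$ and regard $T_{abcd}$ as a vector-valued $2$-form in the indices $a,b$. The second Bianchi identity passes to the limit, so
\[
\Box T=0,\qquad dT=0 .
\]
After passing to a further subsequence, $Q_i/\delta_i$ converges to a function $P$ which is the scalar curvature of $T$ plus a constant. Thus $\Box P=0$ and $|T|\le\Lambda P$.

{\bf Step 2.} We remove the singularity. Choose $p\in\Sigma$ and a ball $U$ about $p$ in which $\Sigma$ coincides with a single affine subspace $L$. Each component of $T$ is the difference of the nonnegative solutions $\Lambda P+T_{abcd}$ and $\Lambda P$ of the heat equation on $(U\setminus L)\times(-\infty,0)$. By Theorem \ref{A3}, $T$ and its distributional gradient are locally integrable on $U\times(-\infty,0)$, and $m=\Box T$ is a Radon measure supported on $L\times(-\infty,0)$.

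The distribution $dT$ is a locally integrable function which vanishes almost everywhere. Hence $dT=0$ across $L$, and so $dm=0$. If $y$ is an affine function vanishing on $L$, then $ym=0$, and therefore
\[
dy\wedge m=d(ym)-y\,dm=0 .
\]
There are at least four independent covectors $dy$ of this kind. A $2$-form whose wedge product with three independent covectors vanishes is zero. So $m=0$, and $T$ and $P$ extend smoothly to $U\times(-\infty,0)$.

{\bf Step 3.} By Step 2, $P(\cdot,-1)\le C_0$ near $p$. Choose $\theta\le1/2$ with $\theta^2(C_0+1)\le1$. By Theorem \ref{A2}(c), there is a regular point $p'$ near the image of $p$ in $X$ such that the points $z_i'=\psi_i(p',-1)$ satisfy $\rho(z_i')<\theta$ for large $i$. We also have $Q_i(z_i')\le(C_0+1)\delta_i$ for large $i$. Hence $\rho^2Q_i(z'_i)\le\delta_i\le1/i$, contrary to the choice of $z_i$.
\qed

\section{Pinching estimates with no non-flat static limits}

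In this section we show that the hypothesis of Theorem \ref{radius} can be derived from the absence of non-flat static limits. We write $\N_\infty=\lim_{\tau\to\infty}\N_z(\tau)$, which does not depend on $z$.

\begin{theorem}\label{auto}
Let $(M^n,g(t))$ be a $\kappa$-solution with $\sup_{M\times(-\infty,0]}|\Rm|<\infty$ and $\N_\infty>-\infty$. If every static limit of $(M,g(t))$ is flat, then $|\Rm|\le\Lambda R$ for some constant $\Lambda$.
\end{theorem}

\proof
Let $J\ge1$ be the bound for $|\Gamma|$ in Lemma \ref{orbifold} with $Y=-\N_\infty$, and set
\[
\lambda=\frac1{3(J+1)} .
\]
For $\ell>0$ define
\[
r=\min(\rho,\ell),\qquad \LL=\Box+\lambda r^{-2}.
\]
The function $r$ lies between two positive constants. Let $k=k(z;\cdot)$ be the fundamental solution, based at $z$, of the equation conjugate to $\LL w=0$. Then $0<k\le K$, and \eqref{duhamel} holds with $\LL$ and $k\,d\mu$ in place of $\Box$ and $d\nu$. Let $u$ and $v$ be the bounded solutions of
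\[
\LL u=|\Rm|^2,\qquad \LL v=|\Ric|^2+\ell^{-4}.
\]
Thus $u(z)=\iint|\Rm|^2k$, and similarly for $v$. The heart of the proof is the pointwise estimate
\begin{equation}\label{key}
r^2|\Rm|^2\le\frac\lambda2\,u+C_1v,
\end{equation}
with $C_1$ independent of $\ell$. It is invariant under parabolic rescaling if $\ell$ is rescaled as a length. We prove it in Steps 1--3.

{\bf Step 1.} We begin with local inequalities. Normalize so that $z=(x,0)$ and $r(z)=1$, and write $k_\tau=k(z;\cdot,-\tau)$. On $\Omega=B(x,\frac12,0)\times[-\frac14,0]$ we have $|\Rm|\le1$ and $r\ge c(n)$. By Shi's estimates and noncollapsing, there is a cut-off function $0\le\phi\le1$ supported in $\Omega$, with $\phi(z)=1$ and $|\nabla\phi|+|\Box\phi|\le C(n,\kappa)$. The evolution equations of the curvature give, in the weak sense,
\begin{align*}
\LL\phi&\le C, &\LL(\phi^2|\Rm|^2)&\le C|\Rm|^2-\phi^2|\nabla\Rm|^2,\\
\LL(\phi^2|\Ric|^2)&\le C|\Ric|^2, &\LL(\phi^2|\Rm|)&\le C|\Rm|+C\phi|\nabla\Rm| .
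\end{align*}
We integrate against $k$. The inequalities on the left show that, for some $\tau_0=\tau_0(n,\kappa)>0$,
\begin{equation}\label{loc1}
\int k_\tau\ge\frac12\quad(\tau\le\tau_0),\qquad \ell^{-4}+|\Ric|^2(z)\le Cv(z).
\end{equation}
The first inequality on the right gives $\iint\phi^2|\nabla\Rm|^2k\le Cu(z)$. Since $\int k_\tau\le1$, the second one and the Cauchy--Schwarz inequality then give
\begin{equation}\label{loc2}
|\Rm|(z)\le\int|\Rm|\,k_\tau+C\sqrt{\tau\,u(z)}\qquad(\tau>0).
\end{equation}

{\bf Step 2.} Suppose that \eqref{key} fails with $C_1=i$ at a point $z_i$, for some $\ell_i$. Normalize as in Step 1, and put $a_i=|\Rm|(z_i)\in(0,1]$. Then
\begin{equation}\label{bad}
u(z_i)\le\frac2\lambda\,a_i^2,\qquad v(z_i)\le\frac{a_i^2}{i}.
\end{equation}
By \eqref{loc1}, $\ell_i\to\infty$ and $R(z_i)\to0$. In particular $\rho(z_i)=1$ for large $i$, and a subsequence converges to a static limit $X$. It is flat by hypothesis. By Lemmas \ref{notflat} and \ref{orbifold}, $X=\R^n/\Gamma$ with $|\Gamma|\le J$, and $\Sigma$ is a nonempty union of at most $J$ affine subspaces $L_j$ of codimension at least $4$. Put $d_j=\dist(\cdot,L_j)$ and $d=\min_j d_j$.

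By smooth convergence, $\liminf r\ge d$ locally uniformly on the regular part. The kernels $k^i=k(z_i;\cdot)$ are bounded by $K(z_i;\cdot)$. So a subsequence converges locally uniformly on the regular part to a continuous function $k\ge0$, which satisfies
\begin{equation}\label{super}
\partial_\tau k-\Delta k+\lambda d^{-2}k\ge0\qquad(\tau=-t)
\end{equation}
weakly. The measures $\nu_{z_i;t}$ lose no mass outside compact subsets of the regular part. Hence \eqref{loc1} shows that $k_\tau\not\equiv0$ for all small $\tau$. By the strong maximum principle, $k>0$ on $\Reg_X\times(-\infty,0)$.

Set $T_i=\Rm_{g_i}/a_i$. By \eqref{bad},
\[
\iint|T_i|^2k^i\le\frac2\lambda,\qquad\iint|\Ric(T_i)|^2k^i\le\frac1i .
\]
As in Section 2, a subsequence converges smoothly on the regular part to a tensor $T$ with
\begin{equation}\label{limT}
\Box T=0,\qquad dT=0,\qquad \Ric(T)=0,\qquad\iint|T|^2k<\infty .
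\end{equation}

We claim that $T\not\equiv0$. By \eqref{loc2} and \eqref{bad}, there is $\tau_1>0$ such that $\int|T_i|k^i_\tau\ge1/2$ for all $i$ and all $\tau\le\tau_1$. Integrate this over $\tau\in[\tau_1/2,\tau_1]$. A set of measure $\epsilon$ with respect to $d\nu_{z_i;t}\,dt$ contributes at most $\sqrt{2\epsilon/\lambda}$. So a fixed compact subset of the regular part contributes a definite amount, and the claim follows.

Since $\Ric(T)=0$, the contracted Bianchi identity gives $d^*T=0$. Hence $\Delta T=0$, and by \eqref{limT} the tensor $T$ does not depend on time.

{\bf Step 3.} We now show that $T\equiv0$. Lift $T$ and $k$ to $\R^n\setminus\Sigma$. Let $B_s$ be Brownian motion with generator $\Delta$, and put $A_\sigma=\int_0^\sigma d(B_s)^{-2}\,ds$. Almost surely $B_s$ does not meet $\Sigma$. Fix a closed ball $U$ disjoint from $\Sigma$.

For fixed $\sigma>0$, let $\Psi=\sum_jd_j^{-1}+\sigma^{-1/2}$. Since each $L_j$ has codimension at least $4$, we have $-\Delta\Psi\ge d^{-3}$ off $\Sigma$. Therefore
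\[
d^{-2}\Psi\le(J+1)d^{-3}+\sigma^{-3/2}\le-(J+1)\Delta\Psi+\Psi/\sigma .
\]
By the choice of $\lambda$, the process $e^{3\lambda(A_s-s/\sigma)}\Psi(B_s)$ is a nonnegative supermartingale. As $\Psi\ge\sigma^{-1/2}$, it follows that
\begin{equation}\label{khas}
\E_x\,e^{3\lambda A_\sigma}\le e\,\sigma^{1/2}\,\Psi(x)\le C(1+\sigma)^{1/2}\qquad(x\in U).
\end{equation}
The function $k_1$ has a positive lower bound on $U$. By \eqref{super}, the comparison principle and the Feynman--Kac formula,
\[
\int_U\E_x\big[|T|^2(B_\sigma)e^{-\lambda A_\sigma}\big]\,dx\le C\int_{\R^n}|T|^2k_{1+\sigma}.
\]
Put $h(\sigma)=\int_U\E_x\big[|T|^{3/2}(B_\sigma)\big]\,dx$. H\"older's inequality and \eqref{khas} give
\begin{align*}
h(\sigma)^{4/3}&\le\Big(\int_U\E_x\,e^{3\lambda A_\sigma}dx\Big)^{1/3}\int_U\E_x\big[|T|^2(B_\sigma)e^{-\lambda A_\sigma}\big]dx\\
&\le C(1+\sigma)^{1/6}\int_{\R^n}|T|^2k_{1+\sigma}.
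\end{align*}
Since $\Gamma$ is finite, \eqref{limT} implies
\begin{equation}\label{hint}
\int_0^\infty(1+\sigma)^{-1/6}h(\sigma)^{4/3}\,d\sigma<\infty .
\end{equation}

In particular $T\in L^{3/2}_{loc}(\R^n)$. Let $\eta_s$ vanish on $\{d\le s\}$, equal $1$ on $\{d\ge2s\}$, and satisfy $|\nabla\eta_s|\le C/s$. The integral of $|\nabla\eta_s|^3$ over a bounded set is $O(s)$. So the equations $dT=0$ and $d^*T=0$ hold weakly across $\Sigma$, and $T$ is harmonic on $\R^n$. Then $|T|^{3/2}$ is subharmonic, and $h$ is nondecreasing. By \eqref{hint}, $h\equiv0$, so $T\equiv0$. This contradicts Step 2 and proves \eqref{key}.

{\bf Step 4.} Let $V$ be the inverse of $\Box+\frac\lambda4\ell^{-2}$ on bounded functions on $M\times(-\infty,0]$. It preserves order. If $w\ge0$ is bounded and $\LL w=F$, then
\[
\Big(\Box+\frac\lambda4\ell^{-2}\Big)w\le F-\frac{3\lambda}4r^{-2}w,\qquad\text{so}\qquad V(r^{-2}w)\le\frac4{3\lambda}V(F).
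\]
Divide \eqref{key} by $r^2$, apply $V$, and use this for $w=u$ and $w=v$. We obtain
\[
V(|\Rm|^2)\le\frac23V(|\Rm|^2)+C\,V(|\Ric|^2+\ell^{-4}).
\]
Since $R\ge0$ and $\Box R=2|\Ric|^2$, we have $V(|\Ric|^2)\le R/2$. Also $V(\ell^{-4})=4\ell^{-2}/\lambda$. Hence $V(|\Rm|^2)\le C(R+\ell^{-2})$. Finally,
\[
\Big(\Box+\frac\lambda4\ell^{-2}\Big)|\Rm|\le(c_n+1)|\Rm|^2+\ell^{-4}.
\]
So $|\Rm|\le\Lambda(R+\ell^{-2})$ with $\Lambda$ independent of $\ell$. Let $\ell\to\infty$.
\qed

\section{Applications to $\kappa$-solutions}

We first show that the conclusion of Theorem \ref{radius} produces an asymptotic soliton.

\begin{lemma}\label{soliton}
Let $(M,g(t))$ be a $\kappa$-solution with $\rho^2Q\ge\delta>0$ for all sufficiently negative $t$. Then $\N_\infty>-\infty$, and every blow-down is a smooth complete non-flat gradient shrinking soliton.
\end{lemma}

\proof
Fix $z=(x,0)$ and let $\tau$ be large. By Theorem \ref{A1}(a) and Markov's inequality, there is a point $z'=(x',-\tau)$ with
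\[
R(z')\le2n/\tau,\qquad W_1(\nu_{z;-\tau},\delta_{x'})\le2\sqrt{H_n\tau}.
\]
Then $\rho(z')\ge c\sqrt\tau$. By \eqref{entrho} and Theorem \ref{A1}(a), $\N_{z'}(\tau)\ge-C$. Theorem \ref{A1}(b) gives $\N_z(2\tau)\ge-C$, with $C$ independent of $\tau$. Thus $\N_\infty>-\infty$. Also $\N_\infty<0$, for otherwise $\rho\equiv\infty$ by Theorem \ref{A1}(d).

A blow-down has constant entropy $W=\N_\infty$ at its base point. By Theorem \ref{A2}(e), it is a shrinking soliton $(X,f)$ with $R+|\nabla f|^2=f-W$ on $\Reg_X$. Since $R\ge0$, the function $\sqrt{f-W}$ is $\frac12$-Lipschitz. So $R$ is bounded on bounded subsets of $\Reg_X$. For $p\in\Reg_X$, the hypothesis gives, in the rescaled flows,
\[
\liminf_{i\to\infty}\rho(\psi_i(p,-1))^2\ge\frac{\delta}{R(p)+1}.
\]
By Theorem \ref{A2}(c), $X$ has no singular points. A smooth complete flat shrinking soliton is Gaussian and has $W=0$. So $X$ is not flat.
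\qed

\begin{theorem}\label{thmpinch}
Let $(M^n,g(t))$ be a $\kappa$-solution satisfying \eqref{pinch}. Then the following hold.

(a) $\rho^2(R+1/|t|)\ge\delta(n,\kappa,\Lambda)>0$ for $t<0$.

(b) For every sequence $\tau_k\to\infty$ there are a subsequence and points $q_k\in M$ such that $(M,\tau_k^{-1}g(\tau_ks),q_k)$, $s<0$, converges in $C^\infty_{loc}$ to a complete non-flat gradient shrinking Ricci soliton.

(c) $\N_z(\tau)\ge\log\kappa-C(n,\Lambda)$ for all $z$ and $\tau$.
\end{theorem}

\proof
By \eqref{pinch}, $|\Rm|^2\le2\Lambda^2\,\Box Q$. Since $Q>0$, formula \eqref{duhamel} gives
\[
\iint|\Rm|^2\,d\nu_z\le2\Lambda^2Q(z).
\]
In particular $\liminf_{s\to-\infty}\int|\Rm|\,d\nu_{z;s}=0$. Applying \eqref{duhamel} to $\Box|\Rm|\le c_n|\Rm|^2$, we conclude that
\begin{equation}\label{RmQ}
|\Rm|\le2c_n\Lambda^2Q .
\end{equation}
Now (a) follows from Theorem \ref{radius}, and (b) from Lemma \ref{soliton}.

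For (c), take a limit as in (b), and put $f_0=f-\N_\infty$ at time $-1$. Then $R+|\nabla f_0|^2=f_0$ and $R+\Delta f_0=n/2$. The function $f_0$ is proper \cite{CaoZhou}. At a minimum point $p$ we have $f_0(p)=R(p)\le n/2$, so $f_0\le C(n)$ on $B(p,1,-1)$. Along the soliton flow, $f_0$ is nondecreasing in time at each point, and $|s|R\le f_0$. Thus \eqref{RmQ} gives $|\Rm|\le C(n,\Lambda)$ on $B(p,1,-1)\times[-2,-1]$. By noncollapsing, $B(p,1,-1)$ has volume at least $c(n,\Lambda)\kappa$. Therefore
\[
e^{\N_\infty}=(4\pi)^{-n/2}\int e^{-f_0}\,d\mu\ge c(n,\Lambda)\,\kappa .
\]
\qed

\begin{remark}
The dependence on $\kappa$ in (c) is optimal. The shrinking solutions $(S^3/\mathbb Z_m)\times\R^{n-3}$ satisfy \eqref{pinch} with a fixed $\Lambda$. They are $\kappa$-solutions with $\kappa=c/m$, and have $\N_\infty=-\log m+\mathrm{const}$. Note also that (a) and Shi's estimates give $|\nabla^j\Rm|\le C_j(R+1/|t|)^{1+j/2}$, a version of Perelman's derivative estimates with no positivity assumption.
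\end{remark}

We come to the main theorem.

\begin{theorem}\label{main}
Every $\kappa$-solution $(M^n,g(t))$ has a non-flat backward limit of one of the following types:

(i) a smooth complete gradient shrinking Ricci soliton;

(ii) a smooth complete Ricci-flat manifold;

(iii) a metric cone whose regular part is Ricci-flat, in which case $n\ge5$.

\noindent In particular, if $n\le4$, there are $t_k\to-\infty$, $r_k>0$ and $q_k\in M$ such that $(M,r_k^{-2}g(t_k+r_k^2s),q_k)$, $s\le0$, converges in $C^\infty_{loc}$ to a complete non-flat gradient Ricci soliton, which is shrinking or Ricci-flat.
\end{theorem}

\proof
If $\rho^2Q$ has a positive lower bound for all sufficiently negative $t$, then Lemma \ref{soliton} gives (i). Otherwise there are points, at times tending to $-\infty$, along which $\rho^2R\to0$. Rescaling by $\rho$, we obtain a static backward limit. If it is smooth, then (ii) holds by Lemma \ref{notflat}. So we may assume that some static backward limit has a singular point. Define
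\[
\Theta=\sup\{\N_q(0)\ :\ q\text{ is a singular point of a static backward limit}\}.
\]
Then $-\infty<\Theta\le0$.

{\bf Step 1.} We construct a backward limit which is a $\kappa'$-solution, for some $\kappa'>0$, with bounded curvature and with $\N_\infty\ge\Theta$.

Take singular points $q$, at time $-1$, with $\N_q(0)$ close to $\Theta$, and apply Theorem \ref{A2}(b) and (c) to nearby regular points. This gives points $z_j=(x_j,t_j)$ of the original solution and scales $s_j>0$ with
\[
t_j\le-j,\qquad \rho(z_j)\le s_j/j^2,\qquad \N_{z_j}(s_j^2)\ge\Theta-1/j .
\]
Call $z'=(x',t')$ a \emph{$j$-predecessor} of $z=(x,t)$ if
\[
t-j\rho(z)^2\le t'\le t,\qquad W_1(\nu_{z;t'},\delta_{x'})\le j\rho(z).
\]
Start at $z_j$, and move to a $j$-predecessor with less than half the curvature radius as long as there is one. The times stay in a compact interval, so the process stops, at a point $z_j'=(x'_j,t'_j)$. Every $j$-predecessor of $z'_j$ has $\rho\ge\rho(z'_j)/2$. Summing geometric series and using the monotonicity of $W_1$, we get
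\[
t_j-t'_j\le2j\rho(z_j)^2\le2s_j^2/j^3,\qquad W_1(\nu_{z_j;t'_j},\delta_{x'_j})\le2j\rho(z_j)\le2s_j/j .
\]
By Theorem \ref{A1}(b), $\N_{z'_j}(s_j^2/2)\ge\Theta-C/j$ for large $j$.

Take a limit based at $z'_j$, at the scales $\rho(z'_j)\le s_j/j^2$. Its entropy at the base point is at least $\Theta$ on all scales. Let $q$ be a regular point. The limiting heat kernel is positive near $q$, so the variance bound shows that $\psi_j(q)$ is a $j$-predecessor of $z'_j$ for large $j$. Thus $\rho(\psi_j(q))\ge1/2$ in the rescaled flows. By Theorem \ref{A2}(c), there are no singular points. Hence the limit is a smooth complete flow with $|\Rm|\le4$. It is noncollapsed on all scales, and it is non-flat by Lemma \ref{notflat}.

Restrict this flow to times at most $-1$, shift time, and call the result $(M',g'(t))$. By Theorem \ref{A1}(b), it has $\N\ge\Theta$ at all points and scales. By Theorem \ref{A2}(f), every limit of $(M',g')$ is a backward limit of $(M,g)$, and every static limit of $(M',g')$ is a static backward limit of $(M,g)$.

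{\bf Step 2.} Suppose that $(M',g')$ has a non-flat static limit $X$. If $X$ is smooth, then (ii) holds. If $X$ has a singular point $q$, then by the definition of $\Theta$,
\[
\Theta\le\N_q(\tau)\le\N_q(0)\le\Theta\qquad(\tau>0).
\]
So the flow based at $q$ has constant entropy. Since it is Ricci-flat, Theorem \ref{A2}(e) shows that $X$ is a metric cone, with $\nabla^2f=g/2$ on $\Reg_X$. Differentiating gives $\Rm(\nabla f,\cdot,\cdot,\cdot)=0$. On the dense set where $\nabla f\ne0$, the tensor $\Rm$ is therefore an algebraic curvature tensor on $(\nabla f)^\perp$ with zero Ricci curvature. Such a tensor vanishes if $n-1\le3$. Hence $n\ge5$, and (iii) holds.

{\bf Step 3.} In the remaining case, every static limit of $(M',g')$ is flat. By Theorem \ref{auto}, $(M',g')$ satisfies $|\Rm|\le\Lambda R$, and hence \eqref{pinch}. By Theorem \ref{thmpinch}, its blow-downs are smooth complete non-flat gradient shrinking solitons. They are backward limits of $(M,g)$, so (i) holds.
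\qed

\begin{remark}
At a finite-time singularity of a Ricci flow on a closed manifold, point picking and Perelman's noncollapsing theorem give a $\kappa$-solution as a blow-up limit. By a diagonal argument, such a singularity therefore has a non-flat blow-up limit of type (i), (ii) or (iii).
\end{remark}

\begin{remark}
The cone in (iii) is itself a singular gradient shrinking soliton. We do not know whether a limit of type (i) or (ii) always exists when $n\ge5$. The argument of Sections 2 and 3 does not extend directly to non-flat cones, since it uses the curvature tensor itself as the linearized quantity.
\end{remark}

\section{Appendix}

Here we state the results quoted above. Bamler's papers \cite{Bam1,Bam2,Bam3} are written for closed manifolds. They remain valid for complete flows with bounded curvature on compact time intervals; see \cite[Appendix A]{Bam4} and \cite{MZ,CMZ}.

For $z=(x,t)$, the pointed Nash entropy \cite{HN} is
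\[
\N_z(\tau)=-\int_MK\log K\,d\mu_{g(t-\tau)}-\frac n2\log(4\pi\tau)-\frac n2,\qquad K=K(z;\cdot,t-\tau).
\]
We write $W_1$ for the $1$-Wasserstein distance in the relevant time slice. The first theorem is from \cite{Bam1}: see Lemma 2.7, Corollaries 3.7 and 5.11, Section 5, and Theorems 7.1, 8.1, 10.2 and 10.4.

\begin{theorem}\label{A1}
Let $z=(x,t)$ and $z'=(x',t')$ be points of an ancient solution.

(a) We have $\N_z(\tau)\le0$ and $-n/2\le\tau\,\partial_\tau\N_z(\tau)\le0$. For $\nu=\nu_{z;t-\tau}$ and dimensional constants $H_n$, $C$,
\[
\int R\,d\nu\le\frac n{2\tau},\qquad \int\!\!\int d^2\,d\nu\,d\nu\le H_n\tau,\qquad K(z;\cdot,t-\tau)\le C\tau^{-n/2}e^{-\N_z(\tau)} .
\]

(b) $W_1(\nu_{z;s},\nu_{z';s})$ is nondecreasing in $s$. For $s<t^*\le\min(t,t')$,
\[
\N_z(t-s)-\N_{z'}(t'-s)\le\sqrt{\frac n{2(t^*-s)}}\;W_1(\nu_{z;t^*},\nu_{z';t^*})+\frac n2\log\frac{t'-s}{t^*-s}.
\]
In particular, $\N_\infty$ does not depend on the base point.

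(c) $|B(x,r,t)|_t\le C(n)e^{\N_z(r^2)}r^n$.

(d) There is $\epsilon_0(n)>0$ such that $\N_z(r^2)\ge-\epsilon_0$ implies $\rho(z)\ge\epsilon_0r$. Conversely, for all $\epsilon,Y>0$ there is $\delta>0$ such that $\rho(z)\ge r$ and $\N_z(r^2)\ge-Y$ imply $\N_z(\delta r^2)\ge-\epsilon$.
\end{theorem}

The next theorem is from \cite{Bam2} and \cite[Section 2]{Bam3}; see in particular Theorems 2.3--2.5, 2.10, 2.11, 2.16 and 2.18 of the latter.

\begin{theorem}\label{A2}
Let $(M_i,g_i(t))$ be ancient solutions with base points $(x_i,0)$ and $\N_{x_i,0}(1)\ge-Y$. A subsequence $\mathbb F$-converges to a metric flow $\X$ with base point $z_\infty$. Its negative time part is the union of a regular part $\Reg$ and a singular part $\Sing$, and the following hold.

(a) $\Reg$ is a smooth Ricci flow spacetime. Each time slice of $\X$ is the metric completion of the corresponding connected slice of $\Reg$. There are time-preserving embeddings $\psi_i$ of open sets exhausting $\Reg$ into $M_i\times(-\infty,0)$, under which the flows and the heat kernels converge smoothly. The limiting conjugate heat kernel measures are probability measures which give $\Sing$ measure zero and have positive density on $\Reg$.

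(b) The entropies at $(x_i,0)$ and at $\psi_i(q)$ converge to those at $z_\infty$ and at $q$. Theorem \ref{A1}(b) holds on $\X$, so $\N_q(\tau)$ is continuous in $q$ on each time slice. There is $\epsilon_n>0$ such that $\N_q(0):=\lim_{\tau\to0}\N_q(\tau)$ is $0$ for $q\in\Reg$ and is less than $-\epsilon_n$ for $q\in\Sing$.

(c) Let $q\in\Sing$ and $\theta>0$. If $q'\in\Reg$ lies in the same time slice and is sufficiently close to $q$, then $\rho(\psi_i(q'))<\theta$ for large $i$.

(d) If $R(x_i,0)\to0$, then the negative time part of $\X$ is a constant flow $X\times(-\infty,0)$. Here $X=\Reg_X\cup\Sing_X$ is a locally compact complete length space, $\Reg_X$ is Ricci-flat, and $\Sing_X$ has Minkowski codimension at least $4$. In particular, for every bounded set $B\subset X$ and small $s$,
\begin{equation}\label{tube}
\big|\{p\in B\cap\Reg_X:\dist(p,\Sing_X)<s\}\big|\le C_B\,s^{7/2}.
\end{equation}

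(e) If $\N_{z_\infty}(\tau)\equiv W$, then $\X$ is the flow of a possibly singular gradient shrinking soliton $X$. On $\Reg_X$, at time $-1$, we have $d\nu_{z_\infty;-1}=(4\pi)^{-n/2}e^{-f}d\mu$ and
\[
\Ric+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f-W .
\]
If $R\equiv0$, then $X$ is a metric cone.

(f) Flows obtained from $\X$ by changing the base point, rescaling, and taking $\mathbb F$-limits under a lower entropy bound are again limits of rescalings of the flows $(M_i,g_i)$.
\end{theorem}

Three of these statements need a word of explanation. For (c), note that (b) gives $\N_{q'}(\delta\theta^2)<-\epsilon_n$ when $q'$ is close to $q$, and apply the second half of Theorem \ref{A1}(d). The hypothesis which Bamler uses for (d) is $\iint|\Ric|^2d\nu_{x_i,0}\to0$; by \eqref{duhamel}, this integral is at most $R(x_i,0)/2$. Part (f) follows from the change of base point theorem \cite[Theorem 6.40]{Bam2} and a diagonal argument.

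The last result combines the removability of closed polar sets for supertemperatures with the Riesz decomposition theorem; see \cite{Wat}.

\begin{theorem}\label{A3}
Let $U\subset\R^n$ be open, $I$ an open interval, and $L$ an affine subspace of codimension at least $3$. Let $w\ge0$ solve the heat equation on $(U\setminus L)\times I$. Then $w$ and its distributional spatial gradient are locally integrable on $U\times I$, and $\Box w$ is a nonnegative Radon measure supported on $L\times I$.
\end{theorem}

\end{document}
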